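\documentclass[preprint,tightenlines,eqsecnum,aps,prd]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\vk}{{\bm k}}
\newcommand{\ve}{{\bm e}}
\newcommand{\va}{{\bm a}}
\newcommand{\vl}{{\bm l}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Exclusive electroproduction of $J/\psi$ mesons to all orders in the quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
All leading-twist Born amplitudes for the electroproduction of $S$- and $D$-wave vector quarkonia are obtained in closed form, for any virtuality $Q^2$ and skewness and to all orders in the velocity $v$ of the heavy quarks. Their double poles remain integrable under one-loop evolution. The infrared pole recently found at order $\alpha_s v^2$ has the same coefficient as these double poles. It therefore cancels in one combination of longitudinal and transverse amplitudes, and in the transverse amplitude alone at $Q^2=3M^2$. The impact factors that resum high energy logarithms are also given to all orders in $v$.
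\end{abstract}
\maketitle

\section{Introduction}

Dosch and Ferreira \cite{DF} studied elastic $J/\psi$ electroproduction in a nonperturbative dipole model. They found that the finite size of the meson changes the $Q^2$ dependence and lowers $R=\sigma_L/\sigma_T$ below the value $Q^2/M^2$ of a static quark pair of mass $M$. That calculation needs a model wave function and a model dipole amplitude. Here we derive the amplitudes in QCD, in terms of the generalised parton distributions (GPDs) of the gluon and to all orders in the quark velocity $v$.

For a static pair \cite{Ryskin} the GPD coefficient functions are known at one loop \cite{ISSK,NLO}, and logarithms of $Q^2/M^2$ have been organised with the meson distribution amplitude \cite{GJJY}. At high energy, quark motion has been included at order $v^2$ \cite{Hoodbhoy,LMP}, and for $S$ and $D$ waves in two-gluon exchange without skewness \cite{IN}. At general skewness $\xi$ the closest work concerns real photons. The gluon helicity distribution enters at order $v^2$ \cite{VM}. The unpolarised coefficient function is known at order $v^2$ \cite{Blask} and, for an $S$ wave, to all orders in $v$ \cite{Nefedov,CC}. The high energy resummation is known at order $v^2$ \cite{Nefedov}.

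Two difficulties have emerged from that work. The correction has double poles at $x=\pm\xi$, which were read as endpoint divergences \cite{Blask} or as requiring a smoothness that evolution might destroy \cite{Nefedov}. At order $\alpha_sv^2$ there is also an infrared pole that neither the GPDs nor the matrix elements of nonrelativistic QCD (NRQCD) absorb \cite{CC}.

We extend the all-order result to virtual photons, to longitudinal polarisation, to the helicity and transversity distributions, and to any mixture of $S$ and $D$ waves. We show that one-loop evolution does not create endpoint divergences. We then use the extra freedom of electroproduction to remove the infrared pole, and we extend the high energy resummation to all $v$ and $Q^2$.

As in \cite{Nefedov,CC}, ``all orders in $v$'' refers to the colour-singlet $Q\bar Q$ Fock state. Matrix elements with explicit gluon fields are not included, and corrections of order $\sqrt{-t}/M$ are neglected.

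\section{Basic formulae and general results}

The photon of momentum $q$ absorbs a light-like momentum $p$ from the target, with $p^+=2\xi P^+$, where $P$ is the mean nucleon momentum. It becomes a pair with momenta $k_1,k_2$, invariant mass $M$ and light-cone fractions $z=p\cdot k_1/p\cdot q$ and $\bar z=1-z$. In its rest frame the relative momentum is $\vec\kappa=(\vk,Mc/2)$, with $c=2z-1$ and $|\vec\kappa|=Mv/2$. For quark mass $m$ we define
\begin{equation}
r=\frac{2m}{M}=\sqrt{1-v^2},\qquad s=1-c^2,\qquad y=v^2-c^2,\qquad \rho=\frac{M^2}{Q^2+M^2}.
\end{equation}
The mass shell conditions give
\begin{equation}\label{shell}
\vk^2=\frac{M^2y}{4},\qquad D\equiv\vk^2+m^2+z\bar zQ^2=\frac s4\,(Q^2+M^2),\qquad \frac{\vk^2}{D}=\frac{\rho y}{s}.
\end{equation}
We keep $M$ fixed. Expanding in $v$ then generates the NRQCD coefficients, and using a single value of $v$ corresponds to the resummation of \cite{BKL}.

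The target enters through the correlator
\begin{equation}
F^{ij}(x,\xi,t)=\frac1{P^+}\int\frac{d\zeta^-}{2\pi}\,e^{ixP^+\zeta^-}
\langle N'|G_a^{+j}(-\zeta^-/2)\,G_a^{+i}(\zeta^-/2)|N\rangle .
\end{equation}
Its trace is the unpolarised GPD $F^g$. Its antisymmetric part is the helicity GPD, and its symmetric traceless part $F_T^{ij}$ is the transversity GPD. The two gluons bring fractions $u=(\xi+x)/2\xi$ and $\bar u=1-u$ of $p$. We write
\begin{equation}
K=\frac1{(x+\xi-i0)(x-\xi+i0)},\qquad J=\frac{1}{(u-i0)(\bar u-i0)}=-4\xi^2K ,
\end{equation}
and introduce the convolutions
\begin{align}
\cH_1&=\int dx\,K F^g, & \cH_2&=\int dx\,KJF^g,\nonumber\\
\tilde\cH&=\int dx\,\frac x\xi\,KJ\,\epsilon^{ij}F^{ij}, & \cH_T^{ij}&=\int dx\,KJF_T^{ij}.\label{cff}
\end{align}

{\it The pair production amplitude.}
In a basis of combinations of light-front helicities that does not depend on $\vk$ \cite{LB}, the current $\sqrt{z\bar z/2}\;\bar u(k_1)\gamma^\mu v(k_2)\varepsilon_\mu$ has four components:
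\begin{equation}\label{V}
V(\ve)=(-c\,\vk\cdot\ve,\ \vk\times\ve,\ m\ve),\qquad V(\hat z)=(sM/2,\ 0,\ {\bm 0}).
\end{equation}
These refer to transverse and longitudinal $\vec\varepsilon$ in the pair rest frame. They reproduce the Dirac trace,
$V(\vec\varepsilon)\cdot V(\vec\varepsilon\,')=\frac s4[M^2\vec\varepsilon\cdot\vec\varepsilon\,'-4(\vec\kappa\cdot\vec\varepsilon)(\vec\kappa\cdot\vec\varepsilon\,')]$.
The photon vertices are $\Gamma_T=V(\ve)$ and $\Gamma_L=(sQ/2,0,{\bm 0})$. The second follows from current conservation, up to a sign that fixes our phase convention.

At leading twist and in the gauge $A^+=0$, the target field is a transverse plane wave $\va(\tau)=g{\bm A}$, where $\tau$ is the phase conjugate to $p$. Because the pair is a colour singlet, the three-gluon vertex drops out and all orderings of the two gluons carry the same factor $\delta^{ab}/2N_c$. To second order the field may thus be treated as abelian, and the Volkov solution of the Dirac equation \cite{Volkov} applies. It conserves light-front helicity, shifts $\vk$ to $\vk-\va$, and supplies a phase. With $\va(+\infty)=0$, so that $\vk$ is the observed momentum, the amplitude is
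\begin{equation}\label{volkov}
\int d\tau\,e^{i\tau}\,\Gamma(\vk-\va(\tau))\,
\exp\Big[-\frac iD\int_\tau^\infty d\tau'\,\big(\va^2-2\vk\cdot\va\big)\Big].
\end{equation}
Here $1/D=1/(2p\cdot k_1)+1/(2p\cdot k_2)$ adds the phases of quark and antiquark.

We insert $\va=\va_1e^{-iu\tau}+\va_2e^{-i\bar u\tau}$ and use $-i\int_\tau^\infty d\tau' e^{-iu\tau'}=-e^{-iu\tau}/(u-i0)$. Since $\Gamma$ is at most linear in $\vk$, the coefficient of $a_1^ia_2^j$ is
\begin{equation}\label{Mij}
C^{ij}=\Gamma\Big[\frac{4Jk^ik^j}{D^2}-\frac{2\delta^{ij}}D\Big]
-\frac JD\Big[k^j\partial_i\Gamma+k^i\partial_j\Gamma+\frac x\xi\big(k^j\partial_i\Gamma-k^i\partial_j\Gamma\big)\Big],
\end{equation}
with $\partial_i=\partial/\partial k^i$. The same boundary condition converts potentials into field strengths with the factor $K$, so all $i0$ prescriptions are fixed. Eq.~(\ref{Mij}) is a compact form of the amplitude that underlies exclusive dijet production \cite{BI,dijets}.

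{\it Projection on the meson.}
A $1^{--}$ pair with polarisation $\vec\varepsilon$ has the spin vector $\vec\varepsilon+(\beta-1)\hat\kappa(\hat\kappa\cdot\vec\varepsilon)$. The $S$ wave has $\beta=1$ and the $D$ wave has $\beta=-2$. The vector current itself creates the state with $\beta=r$. The meson vertex is therefore $V$ evaluated on $\vec\varepsilon+(\beta/r-1)\hat\kappa(\hat\kappa\cdot\vec\varepsilon)$. From (\ref{V}) we have $V(\vec\kappa)=(cm^2,0,m\vk)$, so this vertex is
\begin{equation}
\Phi=V(\vec\varepsilon)+(1-b)(\vec\kappa\cdot\vec\varepsilon)\,(c,\ 0,\ \vk/m),\qquad b=\frac{1-\beta r}{v^2}.
\end{equation}
For the $S$ wave $b=1/(1+r)$. Writing $\ve'$ for the complex conjugate polarisation of a transverse meson, we find
\begin{align}
\Phi_L\cdot\Gamma_L&=\tfrac s4\,QM\,(1-bc^2),\nonumber\\
\Phi_T\cdot\Gamma_T&=\tfrac s4\,\big[M^2\ve\cdot\ve'-4b\,(\vk\cdot\ve)(\vk\cdot\ve')\big],\label{overlap}\\
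\Phi_T\cdot\partial_i\Gamma_T&=bc^2e^i\,\vk\cdot\ve'+k^i\,\ve\cdot\ve'-e'^i\,\vk\cdot\ve .\nonumber
\end{align}

Let $\av{\cdots}$ be the average over the direction of $\vec\kappa$, which is uniform in the azimuth and in $-v\le c\le v$. For equal polarisations $\av{(4/s)\,\Phi\cdot V}=M^2w$, with $w=1-bv^2/3$. This represents the current matrix element $f_VM$, where $\Gamma_{e^+e^-}=4\pi\alpha^2e_Q^2f_V^2/3M$. Including the colour factor and a factor $1/2$ for identical gluons,
\begin{equation}\label{master}
\cM=\sqrt{4\pi\alpha}\,e_Q\,\frac{f_V}{Mw}\,\frac{\pi\alpha_s}{N_c}\int dx\,K\,F^{ij}\av{\frac4s\,\Phi\cdot C^{ij}} .
\end{equation}

Transitions between longitudinal and transverse polarisation are odd in $\vk$ and vanish. For the others we use (\ref{shell}) and the azimuthal averages
\[
k^ik^j\to\tfrac12\vk^2\delta^{ij},\qquad
k^ik^j(\vk\cdot\ve)(\vk\cdot\ve')\to\tfrac14\vk^4(\delta^{ij}\ve\cdot\ve'+E^{ij}),
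\]
where $E^{ij}$ is the symmetric traceless part of $e^ie'^j$. The quantity $(4/s)\,\Phi\cdot C^{ij}$ then becomes $-8\rho$ times
\begin{align}
L:\quad&\frac QM\,\delta^{ij}\,\frac{1-bc^2}{s}\Big(1-\frac{J\rho y}s\Big),\nonumber\\
T:\quad&\delta^{ij}\ve\cdot\ve'\,\frac{1-by/2}{s}\Big(1-\frac{J\rho y}s\Big)
+\frac{Jy(1+bc^2)}{4s^2}\Big[\delta^{ij}\ve\cdot\ve'+\frac x\xi\,\epsilon^{ij}\,\ve\times\ve'\Big]\nonumber\\
&-\frac{Jy\,(1-bc^2-b\rho y)}{2s^2}\,E^{ij}.\label{azim}
\end{align}
The remaining averages follow from $y=s-r^2$, $\av{1/s}=\ell$ and $\av{1/s^2}=(\ell+1/r^2)/2$, where $\ell={\rm artanh}(v)/v$:
\begin{equation}
X=\av{\frac y{s^2}}=\frac{(1+v^2)\ell-1}2,\quad
Y=\av{\frac{yc^2}{s^2}}=\frac{(3-v^2)\ell-3}2,\quad
Z=\av{\frac{y^2}{s^2}}=v^2X-Y .
\end{equation}

{\it The amplitudes.}
Dropping a common sign, we arrive at
\begin{align}
\cM_L&=\cN\,\frac QM\,\big[L_0\cH_1-\rho L_1\cH_2\big],\label{ML}\\
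\cM_T&=\cN\Big\{\ve\cdot\ve'\,\big[T_0\cH_1+(U-\rho T_1)\cH_2\big]
+\ve\times\ve'\;U\tilde\cH-\tfrac12(L_1-\rho bZ)\,e^ie'^j\cH_T^{ij}\Big\},\label{MT}
\end{align}
where
\begin{equation}
\cN=\frac{8\pi\alpha_s\sqrt{4\pi\alpha}\;e_Qf_VM}{N_c\,w\,(Q^2+M^2)}
\end{equation}
and
\begin{align}
L_0&=\ell-b(\ell-1), & L_1&=X-bY, & U&=\tfrac14(X+bY),\nonumber\\
T_0&=L_0+bY, & T_1&=X-\tfrac12bZ. &&\label{coef}
\end{align}

Apart from $\cN$ and $Q/M$, the amplitudes are linear in $\rho$. No pole higher than second order appears at any order in $v$. For an $S$ wave the coefficients are analytic for $|v^2|<1$, and they begin as
\begin{equation}\label{v2}
L_0\simeq T_0\simeq1+\frac{v^2}6,\qquad L_1\simeq T_1\simeq\frac{2v^2}3,\qquad U\simeq\frac{v^2}6 .
\end{equation}
The last term of (\ref{MT}) shows that gluon transversity produces a double helicity flip at order $v^2$, also for real photons.

We denote by $\bar\cM_T$ the mean of the two helicity conserving transverse amplitudes, in which $\tilde\cH$ cancels. Together with $\cM_L$ it separates $\cH_1$ from $\cH_2$:
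\begin{equation}\label{safe}
\rho L_1\,\bar\cM_T+(U-\rho T_1)\,\frac MQ\,\cM_L=\cN\big[\rho L_1T_0+(U-\rho T_1)L_0\big]\,\cH_1 .
\end{equation}
For an $S$ wave at order $v^2$ this reads
\begin{equation}\label{safe2}
4\rho\,\bar\cM_T+(1-4\rho)\,\frac MQ\,\cM_L=\cN\Big(1+\frac{v^2}6\Big)\cH_1 .
\end{equation}

\section{Evolution, soft gluons and high energy logarithms}

{\it Evolution of the double poles.}
Consider the Casimir operator of the collinear conformal group,
\[
\hat J=(x^2-\xi^2)\partial_x^2-2x\partial_x+2 .
\]
Its transpose acts as $\hat J^Tf=\partial_x^2[(x^2-\xi^2)f]+2\partial_x(xf)+2f$. As distributions, $(x^2-\xi^2)K=1$ and $\partial_xK=-2xK^2$. Hence $\hat J^TK=-4\xi^2K^2=JK$, that is
\begin{equation}\label{casimir}
\cH_2[F^g]=\cH_1[\hat JF^g].
\end{equation}
By the Gegenbauer equation, $C^{5/2}_{j-1}(x/\xi)$ is an eigenfunction of $\hat J^T$ with eigenvalue $(j+1)(j+2)$. In the $j$th conformal partial wave one therefore simply replaces $J$ by $(j+1)(j+2)$.

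We now use the Mellin--Barnes representation \cite{MB}. Let $\Sigma_j$ and $G_j$ be the conformal moments of the singlet quark and gluon GPDs, normalised to the usual Mellin moments at $\xi=0$. The lowest order Compton form factor is $\int dj\,\omega_j\Sigma_j$, and $\cH_1=\int dj\,\omega_jG_j/(j+3)$, with
\[
\omega_j\propto\xi^{-j-1}\,2^j\Big[i+\tan\frac{\pi j}2\Big]\frac{\Gamma(j+5/2)}{\Gamma(j+3)} .
\]
The contour is a line ${\rm Re}\,j=j_0$ with $0<j_0<1$, to the right of the singularities of the moments. By (\ref{casimir}),
\begin{equation}\label{MB2}
\cH_2=\int dj\,\omega_j\,\frac{(j+1)(j+2)}{j+3}\,G_j .
\end{equation}
We show that if this integral and the Compton form factor converge absolutely at a scale $\mu_0$, they do so at every $\mu>\mu_0$.

The assumption means that $\int|dj|\,|\omega_j|\,\|\Psi_j\|$ is finite for the vector $\Psi_j=(\Sigma_j,\,jG_j)$. At one loop this vector obeys
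\begin{equation}
\frac{d\Psi_j}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}
\begin{pmatrix}P_{qq}&P_{qg}/j\\ jP_{gq}&P_{gg}\end{pmatrix}\Psi_j ,
\end{equation}
with the DGLAP moments
\[
P_{qg}=\frac{n_f\,(j^2+3j+4)}{(j+1)(j+2)(j+3)},\qquad
P_{gq}=\frac{C_F\,(j^2+3j+4)}{j(j+1)(j+2)} .
\]
Both off-diagonal entries are bounded on the contour. The diagonal entries are $-2C_FS_1(j+1)$ and $-2C_AS_1(j+1)$ plus bounded terms, and
\[
{\rm Re}\,S_1(j+1)=\sum_{n\ge1}\Big[\frac1n-{\rm Re}\,\frac1{n+j+1}\Big]\ge0 .
\]
It follows that $d\|\Psi_j\|/d\ln\mu^2\le C\alpha_s\|\Psi_j\|$, with $C$ independent of ${\rm Im}\,j$. Thus $\|\Psi_j(\mu)\|$ is bounded by a $j$-independent multiple of $\|\Psi_j(\mu_0)\|$, which proves the statement.

The same argument covers $\tilde\cH$, because the polarised off-diagonal moments also fall like $1/j$, and $\cH_T$, for which there is no mixing. The assumption on the input is mild. For moments that fall like those of a gluon density $(1-x)^n$, it asks for $n>1/2$. Double poles of this kind were already treated as integrable in dijet production \cite{BI}. The argument above shows that one-loop evolution preserves this property.

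{\it Soft gluons at one loop.}
Chen and Chen \cite{CC} analysed the singular regions of photoproduction with unpolarised GPDs, and checked the outcome against a complete one-loop calculation. We take three results from them.
\begin{enumerate}
\item[(i)] The collinear poles cancel against the GPD counterterms, separately for the parts of the Born amplitude with and without $J$ [their Eqs.~(20)--(22) and (32)--(35)].
\item[(ii)] Soft exchange between the heavy quarks is proportional to the Born amplitude and is absorbed in the NRQCD matrix element [their Eq.~(36)].
\item[(iii)] What remains is a soft gluon between the pair and the partons of the target. It depends on the hard process only through the tree current $H^\mu$ for $\gamma g\to Q\bar Q$ [their Eqs.~(23), (26), (39) and (40)]. In $4-2\epsilon$ dimensions its pole is
\begin{equation}\label{pole}
\frac{\alpha_s}\epsilon\,c_a(x,\xi)\Big[\frac{k_1\cdot H}{k_1\cdot p}-\frac{k_2\cdot H}{k_2\cdot p}\Big],
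\qquad c_q\propto xK,\quad c_g\propto(x^2+\xi^2)K^2 .
\end{equation}
\end{enumerate}

These steps do not use $Q^2=0$. The quark denominators of the Born graphs are $-z(Q^2+M^2)$, $-uz(Q^2+M^2)$ and their images under $z\to\bar z$ and $u\to\bar u$, so a virtual photon opens no new singular region. Steps (i) and (ii) are linear in the Born amplitude, which is still of first degree in $J$. The soft integrals in (iii) contain only $k_1$, $k_2$, $p$ and $x/\xi$. They are linear in $H$, which still obeys $p\cdot H=0$.

The current is the first order term of (\ref{volkov}) at $u=1$, namely $H^j=2k^j\Gamma/D-\partial_j\Gamma$. Hence
\begin{equation}
\frac{k_1\cdot H}{k_1\cdot p}-\frac{k_2\cdot H}{k_2\cdot p}
=-\frac{2\,\vk\cdot{\bm H}}D
=-\Big[\frac{4\vk^2\Gamma}{D^2}-\frac{2k^i\partial_i\Gamma}D\Big]
=-\frac{\partial C^{ii}}{\partial J}.
\end{equation}
The infrared pole thus has the same dependence on $Q^2$, $v$ and the polarisations as the double pole. In $\cM_L$ and $\bar\cM_T$ it amounts to the single replacement
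\begin{equation}\label{shift}
\cH_2\to\cH_2+\frac{\alpha_s}\epsilon\,{\cal S}(\xi,t),
\end{equation}
where ${\cal S}$ is the convolution of $c_q$ and $c_g$ with the quark and gluon GPDs.

Three consequences follow for an $S$ wave at order $\alpha_sv^2$.
\begin{itemize}
\item The combination (\ref{safe}), or (\ref{safe2}), contains no $\cH_2$. It is infrared finite with ordinary GPDs at every $Q^2>0$.
\item The amplitude $\bar\cM_T$ alone is free of both the double pole and the infrared pole at $\rho=U/T_1$. This gives $Q^2=3M^2$, up to a relative correction of order $v^2$.
\item In $\cM_L$ the infrared pole is suppressed by $M^2/Q^2$ at large $Q^2$. In $\bar\cM_T$ it is not suppressed.
\end{itemize}
These statements inherit the region analysis of \cite{CC}. We have not repeated their complete one-loop check for $Q^2>0$, and we have not computed the finite terms.

{\it High energy logarithms.}
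For $\xi\ll1$ the gluons carry a transverse momentum $\vl$ and couple through the impact factor \cite{IN}
\begin{equation}
h(\vl^2)=\frac{(Q^2+M^2)^2}{4M^2\,\vl^2}\av{\Phi\cdot[\psi(\vk)-\psi(\vk+\vl)]},\qquad \psi=\frac\Gamma D ,
\end{equation}
averaged also over the direction of $\vl$. In the double logarithmic approximation the resummed coefficient function is proportional to
\[
\hat h(\gamma)=\gamma\int_0^\infty\frac{d\vl^2}{\vl^2}\Big(\frac{\vl^2}{\mu^2}\Big)^{\gamma}h(\vl^2)
\]
at $\gamma=\alpha_sN_c/\pi N$, where $N$ is the Mellin variable conjugate to $\xi/x$ \cite{HEF,Nefedov}.

We pass to the dipole size $R_1$. For $0<\gamma<1$,
\[
\gamma\int_0^\infty d\vl^2\,(\vl^2)^{\gamma-2}\,[1-J_0(|\vl|R_1)]
=\frac{\Gamma(1+\gamma)}{(1-\gamma)\,\Gamma(2-\gamma)}\Big(\frac{R_1^2}4\Big)^{1-\gamma}.
\]
The transforms of $1/D$ and $k^i/D$ are the Bessel functions $K_0$ and $K_1$. By Eq.~6.576.3 of \cite{GR} and a Pfaff transformation, multiplication by $(R_1^2/4)^{1-\gamma}$ maps
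\[
\frac1D\to\Gamma(2-\gamma)^2D^{\gamma-2}f_1,\qquad
\frac{k^i}D\to(2-\gamma)\,\Gamma(2-\gamma)^2\,k^iD^{\gamma-2}f_2,
\]
where $f_n={}_2F_1(\gamma-1,2-\gamma;n;\rho y/s)$. Inserting (\ref{overlap}) we obtain
\begin{equation}
\{\hat h_L,\hat h_T\}=\frac{\pi\gamma}{\sin\pi\gamma}\Big(\frac{Q^2+M^2}{4\mu^2}\Big)^\gamma
\Big\{\frac QM\,I_L,\ \ve\cdot\ve'\,I_T\Big\},
\end{equation}
with
\begin{align}
I_L&=\av{s^{\gamma-1}(1-bc^2)f_1},\nonumber\\
I_T&=\av{s^{\gamma-1}\Big[\Big(1-\frac{by}2\Big)f_1+\frac{y(1+bc^2)}{2s}\big((2-\gamma)f_2-f_1\big)\Big]}.\label{I}
\end{align}
These are exact in $v$ and $Q^2$. They also describe any dipole cross section proportional to $R_1^{2-2\gamma}$. At $\gamma=0$, the quadratic law found in \cite{DF}, they reduce to the $\delta^{ij}$ terms of (\ref{azim}) with $J=2$. For an $S$ wave,
\begin{equation}\label{Iv2}
I_T\simeq1+v^2\Big[\frac12-\frac{2\gamma}3-\frac{2\rho}3(1-\gamma)(2-\gamma)\Big],\qquad
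I_L\simeq I_T-\frac{v^2}3(1-\gamma).
\end{equation}

\section{Numerical results and comparison with other work}

We first compare with the known limits.
\begin{itemize}
\item For $v\to0$ we recover the Born amplitude of \cite{Ryskin,ISSK}, including its normalisation, and the relation $\cM_L=(Q/M)\bar\cM_T$ of \cite{DF}.
\item For an $S$ wave at $Q^2=0$, the functions in Eqs.~(12) and (13) of \cite{CC} are, in four dimensions, ${\cal F}=2T_0$ and ${\cal G}=2(T_1-U)$. At order $v^2$ the Born kernel is multiplied by $1+v^2(x^2+11\xi^2)/[6(x^2-\xi^2)]$, as in \cite{Nefedov}.
\item For a $D$ wave with small $v$ and $J=2$, the amplitudes relative to a static $S$ wave of equal $f_V$ are $(1-8\rho)/5$ for $L$ and $3(1+4\rho/15)$ for $T$. This is Eq.~(15) of \cite{IN}.
\item At $\rho=1$, Eq.~(\ref{Iv2}) gives $I_T\simeq1+v^2(-\frac56+\frac43\gamma-\frac23\gamma^2)$, the result of \cite{Nefedov}.
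\end{itemize}
Bose symmetry tests the helicity and transversity terms to all orders in $v$. At $Q^2=0$ and $u\to0$ the leading pole must be symmetric between the photon and the hard gluon. In (\ref{azim}) this requires $2U-T_1+\frac12(L_1-bZ)=0$, which (\ref{coef}) satisfies identically.

To discuss $R$ we keep only $F^g$ and write $\cH_2=\eta\,\cH_1$. The omitted terms add incoherently to the unpolarised $\sigma_T$ and can only lower $R$. Then
\begin{equation}\label{R}
R=\frac{Q^2}{M^2}\left|\frac{L_0-\eta\rho L_1}{T_0+\eta(U-\rho T_1)}\right|^2 .
\end{equation}
For an $S$ wave this is $(Q^2/M^2)(1-\frac13v^2\,{\rm Re}\,\eta)$ at order $v^2$, so at fixed $\eta$ the first correction does not depend on $Q^2$.

The suppression is not an artefact of the expansion. The denominator in (\ref{R}) exceeds the numerator by
\[
bY+\frac\eta4\big[X+bY+2b\rho\,(v^2X-3Y)\big].
\]
For an $S$ wave the bracket is linear in $\rho$ and positive at $\rho=0$. Since $Y<v^2X$, it exceeds $X(1-3bv^2)=X(3r-2)$ at $\rho=1$. For $0<v^2\le5/9$ and $\eta>0$ we therefore have $R<Q^2/M^2$ at every $Q^2$ where $L_0-\eta\rho L_1$ is positive.

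The value of $\eta$ follows from (\ref{MB2}). Suppose that $\cH_1$ grows like $\xi^{-1-\lambda}$ and is dominated by one pole of the moments at $j=\lambda$, which is the assumption behind the usual skewness factor \cite{SGMR}. Then $\eta=(\lambda+1)(\lambda+2)$. The soft and hard exponents used in \cite{DF}, $0.0808$ and $0.42$, give $\eta=2.25$ and $3.44$. A GPD of asymptotic shape, often assumed near threshold, has only $j=1$ and gives $\eta=6$.

For the $J/\psi$ we take a pure $S$ wave with $v^2=0.18$, which corresponds to $m=1.40$ GeV. Eq.~(\ref{coef}) gives
\[
L_0=1.0321,\quad T_0=1.0347,\quad L_1=0.1271,\quad T_1=0.1250,\quad U=0.0331 .
\]
The double pole of $\bar\cM_T$ then vanishes at $Q^2=2.77M^2\approx27$ GeV$^2$. Eq.~(\ref{R}) gives the following values of $RM^2/Q^2$.
\begin{center}
\begin{tabular}{l|ccc}
\hline
 & $\ Q^2\to0\ $ & $\ Q^2=M^2\ $ & $\ Q^2=3M^2\ $\\
\hline
$\eta=2.25$ & 0.81 & 0.84 & 0.85\\
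$\eta=3.44$ & 0.68 & 0.76 & 0.79\\
$\eta=6$ & 0.31 & 0.57 & 0.65\\
\hline
model of \cite{DF}, $W=90$ GeV\ \ & 0.79 & 0.74 & 0.68\\
\hline
\end{tabular}
\end{center}

The suppression found in \cite{DF} thus follows in sign and approximate size from $v$ and the energy exponent. ZEUS fitted $RM^2/Q^2=0.52\pm0.16$ (stat.) \cite{ZEUS}, one to two standard deviations below the first two rows. These numbers are Born estimates. Unlike (\ref{safe}), the ratio $R$ depends on $\cH_2$ and is affected by (\ref{shift}) at the next order.

\section{Conclusions}

Eqs.~(\ref{ML})--(\ref{coef}) give all leading-twist Born amplitudes for the electroproduction of a vector $Q\bar Q$ state, without expansion in $v$, $Q^2$ or $\xi$. The unpolarised gluon GPD enters through two convolutions only. The second is the first with the conformal Casimir operator inserted, and one-loop evolution keeps it finite. Eq.~(\ref{I}) extends the high energy resummation to all $v$ and $Q^2$.

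The ratio $R$ measures $\cH_2/\cH_1$. It falls as the growth with energy becomes steeper. For a GPD of asymptotic shape, at small $Q^2$, it is only about one third of its static value.

The infrared pole at order $\alpha_sv^2$ shifts $\cH_2$ and leaves $\cH_1$ untouched. With real photons alone these two cannot be separated. In electroproduction they can, either by combining longitudinal and transverse amplitudes as in (\ref{safe}) or by measuring the transverse amplitude near $Q^2=3M^2$. The finite terms of order $\alpha_sv^2$ for this combination remain to be calculated.

\end{document}
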